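\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Sc}{\mathcal S}
\newcommand{\ii}{\mathrm i}
\newcommand{\Ga}{\Gamma}
\newcommand{\Gh}{\widehat\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\dl}{\delta}
\newcommand{\Om}{\Omega}
\newcommand{\rel}{\mathrm{rel}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Relative quantum differential equation and eta invariants]
{Relative quantum differential equation, Stokes bases, and eta invariants
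for real complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holomorphic disks with boundary on a Lagrangian submanifold $L\subset X$
extend the quantum differential equation of $X$ by one more unknown function.
We propose a gamma conjecture for the extended equation. Its integral lattice
is built from the gamma class of $X$ and the Atiyah--Patodi--Singer eta
invariants of $L$. We prove that the Stokes filtrations are defined over this
lattice when $X$ is a real Fano complete intersection of odd dimension at
least three and odd multidegree, and $L$ is its real locus. For
$(\C P^{2k-1},\R P^{2k-1})$ this is an analog, for real curves, of the theorem
of Dubrovin and Guzzetti on Stokes bases.
\end{abstract}

\maketitle

\section{Introduction}

The quantum differential equation of a Fano manifold $X$ with Picard group
generated by an ample class $x$ is
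\begin{equation}\label{qde}
\Bigl(q\frac d{dq}+x*\Bigr)I(q)=0 .
\end{equation}
Its singular point $q=0$ is regular, and the gamma class of $X$ embeds the
K-theory of $X$ into the space of solutions there. Its singular point
$q=\infty$ is irregular. The conjectures of Dubrovin \cite{D}, Iritani \cite{I},
Katzarkov--Kontsevich--Pantev \cite{KKP} and Galkin--Golyshev--Iritani
\cite{GGI} predict that the Stokes data at $q=\infty$ are defined over the
resulting lattice.

For projective spaces this was proved by Guzzetti \cite{Gu}, and equivariantly
by Tarasov and Varchenko \cite{TV}, see also \cite{CV}. Sanda and Shamoto
\cite{SS} treated Fano complete intersections. For recent cases see
\cite{HKLS}. All these results concern closed curves.

In this paper we consider disks. Let $\dim X=2k-1$, and let $L\subset X$ be a
Lagrangian submanifold. Solomon and Tukachinsky \cite{ST} used disks with
boundary on $L$ to deform the product on a relative cohomology group. This
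group has one additional generator $\dl$, of real degree $2k$. The associated
connection was studied by Hugtenburg \cite{H}. We obtain a \emph{relative}
quantum differential equation, in which \eqref{qde} is supplemented by an
equation for the coefficient of $\dl$. Which lattice governs its Stokes data?

Our answer rests on the following observation. On $L$ the bundle $TX$ is the
complexification of $TL$. By the reflection formula for the gamma function, the
gamma form of $X$ restricts on $L$ to the $\widehat A$-form of $L$. The
transgression of the $\widehat A$-form is the eta invariant of the Dirac
operator. Hence the gamma class has a canonical lift to relative cohomology,
and the coefficient of $\dl$ in the lift is an eta invariant. This defines a
lattice $\Lambda^\rel$ with no reference to holomorphic curves. We conjecture
that it is the right one, see Conjecture \ref{conj}.

We prove the corresponding statement for the real locus $L$ of any smooth real
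Fano complete intersection of dimension $2k-1\geq3$ and odd multidegree. The
topology of $L$ is arbitrary. The relative gamma theorem, Theorem \ref{thm gth},
says that the solution that lifts the class of $\Oc(j)$ and decays at
$q=\infty$ has the constant term
\[
(-1)^j\,2^{-k-1}\,(2\pi\ii)^k\,\dl
\]
at $q=0$. By Lemma \ref{lem eta}, the number $(-1)^j2^{-k-1}$ is the eta
invariant prescribed by the lattice. Theorem \ref{thm main} deduces that all
Stokes filtrations are defined over $\Lambda^\rel$. For the projective space it
follows that the relative Stokes matrices are integral, see Corollary
\ref{cor bases}. The statement is sensitive to the numbers of disks: if they
are all multiplied by $N$, it remains true only for
$N\equiv1\pmod{2^{k+1}}$, see Corollary \ref{cor N}.

The closest earlier work is on Calabi--Yau threefolds. Walcher \cite{W} found
the inhomogeneous Picard--Fuchs equation for the real quintic, together with
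the rational constants in its solutions, and checked the integrality of the
monodromy, see also \cite{MW}. The disk mirror formula was proved in
\cite{PSW,PZ}. Gamma classes for orientifolds appear in \cite{HR}. The series
with half-integer exponents used below comes from \cite{W,PSW,PZ}, and our use
of Mellin--Barnes integrals follows \cite{Gu,TV}. We have not found in the
literature the lattice $\Lambda^\rel$, or a description of the Stokes data of
a relative quantum differential equation.

We state the limits of the result. Conjecture \ref{conj} for arbitrary $L$, as
well as the closed conjectures for arbitrary $X$, remain open. We work with the
small quantum parameter and with the lattice generated by line bundles. We
take as the definition of disk invariants the torus fixed point sums of
\cite{PSW,PZ}. Their overall sign depends on an orientation convention, and we
fix it once in Section \ref{sec disk}.

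In Section \ref{sec lat} we construct the lattice. In Section \ref{sec eq} we
introduce the disk invariants and the relative equation. Section \ref{sec sol}
contains the integral representations and the relative gamma theorem. Section
\ref{sec inf} describes the growth of solutions at $q=\infty$. The main theorem
is proved in Section \ref{sec St}.

\section{Real complete intersections and the relative lattice}\label{sec lat}

\subsection{Cohomology and K-theory}
Let $X\subset P^{n-1}$ be a smooth complete intersection defined by real
polynomials of odd degrees $a_1,\dots,a_l$. Let $L=X(\R)$. We assume that
\[
\dim X=n-l-1=2k-1\geq3,\qquad r=n-\sum_{j=1}^la_j>0 .
\]
After adding a variable and a linear equation if necessary, we may assume that
$n$ and $l$ are even. Then the index $r$ is even, and $2\leq r\leq2k$. The case
$l=0$ is the projective space. Put $A=\prod_ja_j$.

The even cohomology of $X$ is $H=\C[x]/(x^{2k})$, where $x=c_1(\Oc(1))$ and
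$\int_Xx^{2k-1}=A$. The gamma class of $X$ is
\[
\Gh=\frac{\Ga(1+x)^n}{\prod_j\Ga(1+a_jx)}\,.
\]
Put $\Ch=\sum_m(2\pi\ii)^m\ch_m$. Let $\Lambda\subset H$ be the lattice
generated by the classes
\[
\Gh\Ch(\Oc(j))=\Gh\,e^{2\pi\ii jx},\qquad j\in\Z .
\]
Any $2k$ consecutive ones among these classes form a basis of $\Lambda$.

\subsection{Relative gamma class}\label{sec rg}
In this subsection $L$ is any closed spin$^c$ manifold of dimension $2k-1$
whose determinant line bundle has a fixed flat unitary connection. Suppose that
$L$ is a submanifold of a manifold $M$ and that $[L]=0$ in $H_{2k-1}(M;\C)$.
Let $\Tc$ be a virtual complex bundle on $M$ with a stable isomorphism
$\Tc|_L\cong TL\otimes\C$. The basic example is a null-homologous Lagrangian
submanifold of a K\"ahler manifold $M$, with $\Tc=TM$.

Define $H^\rel(M)$ as the space of pairs $(\alpha,c)$, where $\alpha$ is a
closed even form on $M$ and $c\in\C$, modulo the pairs $(d\beta,\int_L\beta)$.
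Put $\dl=(0,1)$. We have an exact sequence
\[
0\to\C\dl\to H^\rel(M)\to H^{\rm even}(M;\C)\to0 .
\]

Let $E$ be a bundle on $M$ with a unitary connection. Choose a metric on $L$.
Let $\xi(L,E)=(\eta+\dim\ker)/2$ be the reduced eta invariant of the Dirac
operator of $L$ twisted by $E$. For an orthogonal connection $\nabla$ on the
stable tangent bundle of $L$ put
\[
e(L,E,\nabla)=\xi(L,E)+\int_{[0,1]\times L}\widehat A(\nabla_t)\ch(E)\ \in\ \R/\Z ,
\]
where $\nabla_t$ goes from the Levi-Civita connection to $\nabla$. Let $W$ be a
cobordism from $L_0$ to $L_1$ over which all these structures extend, including
the flat connection on the determinant. The index theorem of \cite{APS} gives
\begin{equation}\label{aps}
e(L_1,E,\nabla)-e(L_0,E,\nabla)\equiv\int_W\widehat A(\nabla)\ch(E)\pmod\Z .
\end{equation}

Choose a connection on $\Tc$ that restricts on $L$ to the complexification of
$\nabla$. Using the Chern--Weil forms, put
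\begin{equation}\label{rg}
\Gh^\rel(E)=\bigl(\Gh(\Tc)\Ch(E),\ (2\pi\ii)^k\,e(L,E,\nabla)\bigr)
\ \in\ H^\rel(M)\big/(2\pi\ii)^k\Z\dl .
\end{equation}

\begin{lem}
The class $\Gh^\rel(E)$ does not depend on the metric and the connections.
\end{lem}

\begin{proof}
Join two choices by a path. Let $\alpha$ be the form $\Gh(\Tc)\Ch(E)$ on
$[0,1]\times M$, and let $\beta$ be its integral over $[0,1]$. The first
component of \eqref{rg} changes by $d\beta$. On $[0,1]\times L$ the curvature
of $\Tc$ is skew-symmetric, so its Chern roots come in pairs $\pm y$. We have
\[
\Ga(1+y)\,\Ga(1-y)=\frac{\pi\ii y}{\sinh\pi\ii y}\,.
\]
Therefore $\int_L\beta=(2\pi\ii)^k\int_{[0,1]\times L}\widehat A\ch(E)$. By
\eqref{aps} this is the change of the second component.
\end{proof}

The \emph{relative lattice} is the subgroup of $H^\rel(M)$ generated by all
representatives of the classes $\Gh^\rel(E)$.

\subsection{The lattice of a real complete intersection}
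We return to $L=X(\R)$. The class of $L$ in the middle homology of $X$ may be
nonzero. For that reason we apply the construction in the ambient space,
\[
M=P^{n-1},\qquad \Tc=\Oc(1)^{\oplus n}-\Oc-\bigoplus\nolimits_j\Oc(a_j).
\]

Let $\la$ be the real form of $\Oc(1)$ on $\R P^{n-1}$. It is a flat line
bundle, and $\la^{\otimes a_j}\cong\la$. The Euler sequence and the normal
sequence give
\begin{equation}\label{flat}
TL\oplus\R\oplus\la^{\oplus l}\cong\la^{\oplus n}.
\end{equation}
Since $n$ and $l$ are even, both $\la^{\oplus n}$ and $\la^{\oplus l}$ are flat
complex bundles. Thus \eqref{flat} gives $L$ a spin$^c$ structure with flat
determinant, and a flat stable connection $\nabla^0$.

The Fubini--Study form $\omega$, which represents $x$, vanishes on $L$. We
identify $x^m$ with $(\omega^m,0)$ and divide $H^\rel(P^{n-1})$ by the span of
the classes $x^m$ with $m\geq2k$. The quotient is $H^\rel=H\oplus\C\dl$. Denote
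by $\Lambda^\rel\subset H^\rel$ the image of the relative lattice.

\begin{lem}\label{lem eta}
We have $e(L,\Oc(j),\nabla^0)\equiv\pm(-1)^j2^{-k-1}\pmod\Z$. The sign does not
depend on $j$ or on the equations of $X$.
\end{lem}

\begin{proof}
The manifold $L$ is the zero set of a transversal section of $\la^{\oplus l}$
over $\R P^{n-1}$. Join this section by a generic homotopy to the section given
by the first $l$ coordinates. The zero set $W$ of the homotopy is a cobordism
from $L$ to $\R P^{2k-1}$, and $TW\oplus\la^{\oplus l}\cong\la^{\oplus n}$. All
connections on $W$ are flat. By \eqref{aps} we may assume that
$L=\R P^{2k-1}$, with the round metric.

The pull-back to $S^{2k-1}$ of the transgression form from the Levi-Civita
connection to $\nabla^0$ is invariant under $O(2k)$. Its top degree part is
therefore zero, and $e=\xi$. For the quotient of the unit sphere in $\C^k$ by a
freely acting group $G\subset U(k)$, and the flat bundle given by a character
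$\chi$, one has
\[
\xi\equiv\pm\frac1{|G|}\sum_{g\ne1}\frac{\chi(g)}{\det(1-g)}\pmod\Z ,
\]
see \cite{Do,Gil}. We apply this to $G=\{\pm1\}$ and $\chi(-1)=(-1)^j$.
\end{proof}

We orient $L$ so that the sign is $+$. Then $\Lambda^\rel$ is generated by
$(2\pi\ii)^k\dl$ and the vectors
\begin{equation}\label{vj}
v_j=\Gh\,e^{2\pi\ii jx}+(-1)^j\,2^{-k-1}(2\pi\ii)^k\dl,\qquad j\in\Z .
\end{equation}
The relation in K-theory lifts to
\begin{equation}\label{reln}
\sum_{m=0}^{2k}(-1)^m\binom{2k}m v_{j+m}=(-1)^j\,2^{k-1}\,(2\pi\ii)^k\dl .
\end{equation}
In particular, the kernel of $\Lambda^\rel\to\Lambda$ is $(2\pi\ii)^k\Z\dl$.

\section{Quantum differential equation and its relative version}\label{sec eq}

\subsection{Quantum multiplication}
Let $z_1,\dots,z_n$ be equivariant parameters subject only to the relations
$z_{b+n/2}=-z_b$. They correspond to a maximal torus of $SO(n)$. Put
\[
H_T=\C[z,x]\Big/\prod_{b=1}^n(x-z_b),\qquad\theta=q\frac d{dq}\,.
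\]
We give $x$, $z_b$ and a new variable $\hbar$ degree $1$, and we give $q$
degree $r$.

We use the following results of Givental \cite{Gi}, see also \cite{P}, on the
equivariant theory of $P^{n-1}$ twisted by the Euler class of
$\bigoplus_j\Oc(a_j)$. The operator $x*$ on $H_T[q]$ has degree $1$ and equals
$x$ at $q=0$. There is an operator $S$, a power series in $q$ whose
coefficients are rational in $\hbar$, such that $S|_{q=0}=1$,
$S=1+O(\hbar^{-1})$, and
\begin{gather}
(x+\hbar\theta)\,S(\gamma)=S(x*\gamma),\qquad\gamma\in H_T,\label{S}\\
S(1)=\sum_{e\geq0}q^e\,
\frac{\prod_{j=1}^l\prod_{\rho=1}^{a_je}(a_jx+\rho\hbar)}
{\prod_{b=1}^n\prod_{\rho=1}^e(x-z_b+\rho\hbar)}\,.\label{I}
\end{gather}
The last formula uses $r\geq2$. At $z=0$ the operators $x*$ and $S$ descend
along $\C[x]/(x^n)\to H$ to the quantum multiplication and the fundamental
solution of $X$. On $H$ the operator $x*$ is self-adjoint for the Poincar\'e
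pairing, and
\begin{equation}\label{unit}
\int_XS(\alpha)|_{\hbar}\ S(\beta)|_{-\hbar}=\int_X\alpha\beta .
\end{equation}

\subsection{Disk invariants}\label{sec disk}
For an odd $d>0$ put
\begin{equation}\label{Fd}
F_d(\hbar)=\frac{\prod_{j=1}^l\ \prod_{0<\mu\leq a_jd/2}\mu\hbar}
{\prod_{b=1}^n\ \prod_{0<\mu\leq d/2}(\mu\hbar-z_b)}\,,\qquad
F=\sum_{d\ \rm odd}q^{d/2}F_d ,
\end{equation}
where $\mu$ runs through $\frac12+\Z$. The function $F_d$ has degree
$-rd/2-k<0$. Its poles are simple and lie at the points
\[
w_{b,g}=2z_b/g,\qquad b=1,\dots,n,\quad g=1,3,\dots,d .
\]
Put $R_{b,g}=\Res_{\hbar=w_{b,g}}F_g$. Denote by $S_{b,g}(\gamma)$ the value of
$S(\gamma)$ at $x=z_b$, $\hbar=w_{b,g}$. It is well defined by \eqref{S} and
\eqref{I}. The generating function of the \emph{disk invariants} with one
interior marked point is
\begin{equation}\label{Om}
\Om(\gamma)=\frac12\sum_{b=1}^n\ \sum_{g\ \rm odd}q^{g/2}R_{b,g}\,S_{b,g}(\gamma).
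\end{equation}

This is the fixed point sum of \cite{PSW,PZ}, written for an arbitrary odd
multidegree, cf.\ \cite{GZ}. A fixed disk consists of one half of a $g$-fold
cover of a real coordinate line, and a closed curve attached at its center. The
tangent weight at the center is $w_{b,g}$. The half of the cover contributes
$w_{b,g}R_{b,g}/2$, and the closed curves contribute $S_{b,g}(\gamma)/w_{b,g}$.
As in those papers, only odd degrees are counted. The opposite orientation
convention replaces $q^{1/2}$ by $-q^{1/2}$. We use the sign in \eqref{Om}.

We will also need the descendant series
\[
\Fc(\gamma)=\sum_{b=1}^n\ \sum_{g\ \rm odd}q^{g/2}\,
\frac{R_{b,g}\,S_{b,g}(\gamma)}{\hbar-w_{b,g}}
=2\,\Om(\gamma)\,\hbar^{-1}+O(\hbar^{-2}).
\]
Put $\Om'(\gamma)=\theta\,\Om(\gamma)$ for $\gamma\in H_T$. We extend $\Om'$
and $\Fc$ linearly over functions of $q$ and $\hbar$. Introduce the polynomial
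\[
P(y)=y^{2k}-qA\prod_{j=1}^l\prod_{\rho=1}^{a_j-1}(a_jy+\rho\hbar).
\]
It is monic in $y$, since its second term has degree $2k-r$. When an operator
is substituted for $y$, the factor $q$ stays on the left.

\begin{lem}\label{lem F}
We have $\Fc(1)=F$ and
\begin{equation}\label{trr}
\hbar\theta\,\Fc(\gamma)=\Fc(x*\gamma)+2\,\Om'(\gamma),\qquad\gamma\in H_T .
\end{equation}
The coefficients of the expansion of $\Fc(\gamma)$ in $q^{1/2}$ and
$\hbar^{-1}$ are polynomials in $z$.
\end{lem}

\begin{proof}
Let $d=g+2e$. At $\hbar=w_{b,g}$ we have $g\hbar/2=z_b$, so $F_d/F_g$ takes
the value of the coefficient of $q^e$ in $S_{b,g}(1)$. Thus the equality
$\Fc(1)=F$ is the partial fraction expansion of the functions $F_d$.

Let $w=w_{b,g}$. By \eqref{S},
\[
w\,\theta\bigl(q^{g/2}S_{b,g}(\gamma)\bigr)=q^{g/2}S_{b,g}(x*\gamma).
\]
Together with $\hbar/(\hbar-w)=1+w/(\hbar-w)$ this gives \eqref{trr}.

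By \eqref{trr}, the series $\Fc(x*\gamma)$ is the part of
$\hbar\theta\Fc(\gamma)$ with negative powers of $\hbar$. By homogeneity,
$x*x^m-x^{m+1}$ is a combination of lower powers of $x$ with coefficients in
$\C[z,q]$. The last statement holds for $\gamma=1$, and it follows for
$\gamma=x^m$ by induction.
\end{proof}

From now on we put $z=0$. Let $D=x*{}+\hbar\theta$.

\begin{lem}\label{lem desc}
The functionals $\Fc$ and $\Om$ descend to $H$. In $H[q,\hbar]$ we have
$P(D)1=0$. Moreover,
\begin{equation}\label{PF}
P(\hbar\theta)F=\hbar^{k-r/2}\,q^{1/2}A\prod_{j=1}^l\frac{\Ga(a_j/2)}{\sqrt\pi}\,.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{Fd},
\[
\bigl((d/2+1)\hbar\bigr)^{2k}F_{d+2}
=A\prod_{j=1}^l\prod_{\rho=1}^{a_j-1}(a_jd\hbar/2+\rho\hbar)\cdot F_d .
\]
Hence $P(\hbar\theta)F=(\hbar/2)^{2k}F_1\,q^{1/2}$. This is \eqref{PF}, because
$\prod_{0<\mu\leq a/2}\mu=a\,\Ga(a/2)/(2\sqrt\pi)$.

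The same calculation with \eqref{I} gives $P(x+\hbar\theta)S(1)=x^{2k}$ in
$\C[x]/(x^n)$. By \eqref{S} we get
$P(D)1=S^{-1}(x^{2k})=x^{2k}+O(\hbar^{-1})$. The left-hand side is a polynomial
in $\hbar$, so $P(D)1=x^{2k}$. This class is zero in $H$.

By \eqref{trr}, the difference $\Fc(P(D)1)-P(\hbar\theta)F$ is a polynomial in
$\hbar$. So is \eqref{PF}, since $r\leq2k$. Thus $\Fc(x^{2k})$ is a polynomial
in $\hbar$. It is also $O(\hbar^{-1})$, so it vanishes. The operator $x*$
preserves the span of the classes $x^m$ with $m\geq2k$. The induction of Lemma
\ref{lem F} now shows that $\Fc$ vanishes on this span, and then so does $\Om$.
\end{proof}

By homogeneity, $\Om(x^m)$ is a multiple of $q^{d/2}$ with $rd/2=m+1-k$. For
$d=1$, formulas \eqref{Fd} and \eqref{trr} give
\[
\Om(x^{k-1+r/2})=q^{1/2}\prod\nolimits_ja_j!!\,.
\]
These are the double factorials familiar from signed counts of real lines, see
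\cite{FK,OT}. For the projective space we get $\Om(x^{n-1})=q^{1/2}$, and
$\Om(x^m)=0$ for $m<n-1$. This expresses the fact that exactly one real line
passes through a non-real point.

\subsection{Relative quantum differential equation}
Define the multiplication by $x$ on $H^\rel$ by the formulas
\[
x*^\rel\gamma=x*\gamma+\ii^k\,\Om'(\gamma)\,\dl,\qquad x*^\rel\dl=0 .
\]
By the divisor equation, $\Om'(\gamma)$ counts disks with the two interior
insertions $x$ and $\gamma$, as in the relative product of \cite{ST}. The
factor $\ii^k$ is a sign for even $k$. For odd $k$ it accounts for the
determinant $\Oc(k)$ of the spin$^c$ structure. In the conventions of \cite{ST}
the sign of the closed parameter $q$ is changed instead.

The \emph{relative quantum differential equation} is
$(\theta+x*^\rel)(I+c\,\dl)=0$, that is,
\begin{equation}\label{rqde}
\theta I=-x*I,\qquad\theta c=-\ii^k\,\Om'(I).
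\end{equation}
We consider its solutions on the universal cover of the punctured $q$-line.
Denote the space of solutions of \eqref{rqde} by $\Sc^\rel$, and the space of
solutions of \eqref{qde} by $\Sc$.

\section{Integral representations for solutions}\label{sec sol}

\subsection{Solutions as elements of the lattice}
From now on we put $\hbar=1$. By \eqref{S}, the map
$\alpha\mapsto S^{-1}(q^{-x}\alpha)$ is an isomorphism $H\to\Sc$. If $I\in\Sc$,
then \eqref{trr} gives $\theta\,\Fc(I)=2\,\Om'(I)$. The series $\Fc(\gamma)$ are
entire functions of $q^{1/2}$ that vanish at $q=0$, so $\Fc(I)\to0$ as $q\to0$
along a ray. Hence the solutions of \eqref{rqde} are
\begin{equation}\label{sol}
I=S^{-1}(q^{-x}\alpha),\qquad c=c_0-\frac{\ii^k}2\,\Fc(I),
\end{equation}
where $\alpha\in H$, and $c_0$ is the limit of $c$ at $q=0$.

We identify $\alpha+c_0\dl\in H^\rel$ with the solution \eqref{sol}. Then
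$\Lambda\subset\Sc$ and $\Lambda^\rel\subset\Sc^\rel$. Write
\[
v_j=I_j+c_j\,\dl
\]
for the solution corresponding to \eqref{vj}. We have
$I_j(q)=I_0(e^{-2\pi\ii j}q)$.

\subsection{Reduction to a scalar integral}
For $I\in\Sc$ put $Z_I=\int_XI$.

\begin{lem}\label{lem red}
The components of $I$ are linear combinations of the functions $\theta^mZ_I$
with coefficients in $\C[q]$. We have
\[
\Fc(I)=\prod_{j=1}^l\frac{\Ga(a_j/2)}{\sqrt\pi}\,
\int_0^qZ_I(u)\,u^{1/2}\,\frac{du}u\ +\ \ell(I),
\]
where $\ell$ is a linear form with coefficients in $q^{1/2}\C[q]$.
\end{lem}

\begin{proof}
The element $e_m=D^m1$ equals $x^m$ plus lower powers of $x$. Hence
$e_0,\dots,e_{2k-1}$ is a basis of $H[q]$ over $\C[q]$. Write
$I=\sum_my_me_m$. Then $y_{2k-1}=Z_I/A$.

The equation $DI=0$ says that the operator
$\sum_m\bigl((\theta y_m)D^m+y_mD^{m+1}\bigr)$ annihilates $1$. By Lemma
\ref{lem desc} so does the monic operator $P(D)$, and no nonzero operator of
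order less than $2k$ does. Therefore
\begin{equation}\label{op}
\sum_m\bigl((\theta y_m)\,\theta^m+y_m\,\theta^{m+1}\bigr)=y_{2k-1}\,P(\theta).
\end{equation}
Comparing coefficients, we express $y_{2k-2},\dots,y_0$ successively through
$y_{2k-1}$. This proves the first statement.

Put $B=\sum_my_m\,\theta^mF$. By \eqref{trr}, we have
$\Fc(e_m)-\theta^mF\in q^{1/2}\C[q]$. So $\Fc(I)=B+\ell(I)$ with $\ell$ as
required. Formula \eqref{op} gives $\theta B=y_{2k-1}P(\theta)F$. Since $B\to0$
as $q\to0$, the lemma follows from \eqref{PF}.
\end{proof}

\subsection{Mellin--Barnes integral}
Make the change of variables
\[
s^r=q\prod\nolimits_ja_j^{a_j},\qquad s=|s|\,e^{\ii\varphi},
\]
where $\varphi=0$ for $\arg q=0$. Put $Z=Z_{I_0}$ and
$G(t)=\Ga(t)^n\big/\prod_j\Ga(a_jt)$.

\begin{lem}\label{lem MB}
For $|\varphi|<\pi/2$ we have
\begin{equation}\label{MB}
Z(q)=\frac1{2\pi\ii}\int_{\operatorname{Re}t=1/2}G(t)\,q^{-t}\,dt .
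\end{equation}
On closed subsectors we have $I_0=O(|s|^Ce^{-r\operatorname{Re}s})$ as
$s\to\infty$, for some constant $C$. Along every ray of the sector,
\begin{equation}\label{half}
\int_0^\infty Z(q)\,q^{1/2}\,\frac{dq}q=G(1/2)=\frac{\pi^{n/2}}{\prod_j\Ga(a_j/2)}\,.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{unit}, we have $Z=\int_Xq^{-x}\,\Gh\cdot S(1)|_{\hbar=-1}$. Also
$\Gh=A^{-1}x^{2k}G(x)$ and $\int_Xf=A\Res_{x=0}x^{-2k}f$. Formula \eqref{I} and
the functional equation of the gamma function give
\[
Z=\sum_{e\geq0}\Res_{x=0}G(x-e)\,q^{e-x}.
\]
This is the residue series of the integral \eqref{MB}.

By the Gauss multiplication formula, the integral is a constant multiple of a
Meijer function $G^{n,0}_{n-r,\,n}(s^r)$. By the theorem of Barnes, see
\cite[Section 5.7]{L}, that function is asymptotic to a constant multiple of
$s^\beta e^{-rs}$ in our sector, for some $\beta$. The Cauchy estimates and
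Lemma \ref{lem red} give the bound for $I_0$. Mellin inversion gives
\eqref{half} for $\varphi=0$, and the bound allows us to rotate the ray.
\end{proof}

\subsection{Relative gamma theorem}

\begin{thm}\label{thm gth}
Let $j\in\Z$. On closed subsectors of the sector $|\varphi-2\pi j/r|<\pi/2$ we
have
\[
v_j=O\bigl(|s|^C\exp(-r|s|\cos(\varphi-2\pi j/r))\bigr)
\qquad\text{as}\ \ s\to\infty ,
\]
for some constant $C$. The solution $v_j$ is the only solution of \eqref{rqde}
that lifts $I_j$ and tends to zero along a ray of this sector.
\end{thm}

\begin{proof}
The bound for $I_j$ follows from Lemma \ref{lem MB}. In particular,
$\ell(I_j)\to0$. The substitution $u\mapsto e^{2\pi\ii j}u$ multiplies
$u^{1/2}$ by $(-1)^j$. Hence Lemma \ref{lem red} and formula \eqref{half} give
\[
\lim_{s\to\infty}\Fc(I_j)
=(-1)^j\prod_{m=1}^l\frac{\Ga(a_m/2)}{\sqrt\pi}\cdot
\frac{\pi^{n/2}}{\prod_m\Ga(a_m/2)}=(-1)^j\pi^k .
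\]
By \eqref{vj} and \eqref{sol},
\[
\lim_{s\to\infty}c_j=(-1)^j\Bigl(\frac{(2\pi\ii)^k}{2^{k+1}}-\frac{\ii^k\pi^k}2\Bigr)=0 .
\]
Therefore $c_j=\ii^k\int_q^\infty\Om'(I_j)\,dq/q$, and $c_j$ satisfies the
required bound. Any other lift differs from $v_j$ by a nonzero constant
multiple of $\dl$.
\end{proof}

\section{Asymptotics as $q\to\infty$}\label{sec inf}

Fix $\varphi\in\R$. The \emph{growth rate} of a solution $v$ along the ray
$\arg s=\varphi$ is
\[
\limsup_{|s|\to\infty}\ |s|^{-1}\log\|v\| .
\]
For $\nu\in\R$ denote by $\Sc_{\leq\nu}\subset\Sc$ and
$\Sc^\rel_{\leq\nu}\subset\Sc^\rel$ the subspaces of solutions with growth rate
at most $\nu$. These are the \emph{Stokes filtrations} in the direction
$\varphi$. Define $\Sc_{<\nu}$ similarly. Put
\[
\nu_j=-r\cos(\varphi-2\pi j/r).
\]
The next lemma concerns only closed curves, cf.\ \cite{SS}.

\begin{lem}\label{lem cl}
For $\nu<0$ the space $\Sc_{\leq\nu}$ has a basis consisting of the solutions
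$I_j$ with $|\varphi-2\pi j/r|<\pi/2$ and $\nu_j\leq\nu$. For every $\nu$ the
space $\Sc_{\leq\nu}$ is spanned by its intersection with $\Lambda$.
\end{lem}

\begin{proof}
Let $\deg$ be the operator $x^m\mapsto mx^m$, and let $U$ be the operator $x*$
at $s=1$. By homogeneity, the function $J=s^{\deg}I$ satisfies
\[
\frac{dJ}{ds}=\Bigl(-rU+\frac{\deg}s\Bigr)J .
\]
The relation $P(D)1=0$ at $\hbar=0$ shows that the characteristic polynomial of
$U$ is $y^{2k-r}(y^r-1)$. By Perron's theorem \cite[Chapter X, Section 11]{Ha},
the dimension of $\Sc_{\leq\nu}$ is the number of eigenvalues of
$-re^{\ii\varphi}U$ with real part at most $\nu$. These real parts are
$\nu_1,\dots,\nu_r$, and $0$ repeated $2k-r$ times.

Let $\nu<0$. By Lemma \ref{lem MB} the listed solutions lie in $\Sc_{\leq\nu}$,
and their number equals its dimension. Their indices are consecutive, so they
form part of a basis of $\Lambda$. This proves the first statement.

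Let $\sigma=(-1)^{\deg}$. Since $r$ is even, $\sigma$ anticommutes with $x*$.
Hence the pairing $[I,I']=\int_X\sigma(I)\,I'$ of two solutions does not depend
on $q$. It is nondegenerate. Letting $q\to0$, we find
\[
[I_j,I_{j'}]=\int_X\sigma(\Gh)\,\Gh\,e^{2\pi\ii(j'-j)x}\ \in\ (2\pi\ii)^{2k-1}\Q ,
\]
because $\sigma(\Gh)\Gh$ is a power series in $2\pi\ii x$ with rational
coefficients.

Let $\nu\geq0$. The pairing of an element of $\Sc_{\leq\nu}$ with an element of
$\Sc_{<-\nu}$ tends to zero along the ray, so it vanishes. The spectrum of $U$
is symmetric under $y\mapsto-y$, so these two spaces have complementary
dimensions. Thus $\Sc_{\leq\nu}$ is the annihilator of $\Sc_{<-\nu}$. The
latter space is spanned by lattice vectors by the first statement, and hence so
is the former.
\end{proof}

\section{Stokes filtrations and Stokes bases}\label{sec St}

\subsection{Main theorem}

\begin{thm}\label{thm main}
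Let $X$ be a smooth real Fano complete intersection of dimension $2k-1\geq3$
and odd multidegree, and let $L=X(\R)$. For every direction $\varphi$ and every
$\nu\in\R$,
\begin{enumerate}
\item[(i)] the space $\Sc^\rel_{\leq\nu}$ is spanned by its intersection with
$\Lambda^\rel$;
\item[(ii)] the projection
$\Lambda^\rel\cap\Sc^\rel_{\leq\nu}\to\Lambda\cap\Sc_{\leq\nu}$ is surjective.
\end{enumerate}
For $\nu<0$ the group $\Lambda^\rel\cap\Sc^\rel_{\leq\nu}$ is freely generated
by the solutions $v_j$ with $|\varphi-2\pi j/r|<\pi/2$ and $\nu_j\leq\nu$.
\end{thm}

\begin{proof}
Let $\nu\geq0$. The form $\Om'$ has coefficients in $q^{1/2}\C[q]$. By the
second equation in \eqref{rqde}, if $I$ has growth rate at most $\nu$, then so
does $c$. Hence $\Sc^\rel_{\leq\nu}$ is the full preimage of $\Sc_{\leq\nu}$.
The lattice $\Lambda^\rel$ contains $(2\pi\ii)^k\dl$ and maps onto $\Lambda$.
So both statements follow from Lemma \ref{lem cl}.

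Let $\nu<0$. The constant solution $\dl$ has growth rate $0$, so the projection
$\Sc^\rel_{\leq\nu}\to\Sc_{\leq\nu}$ is injective. By Theorem \ref{thm gth} the
listed solutions $v_j$ lie in $\Lambda^\rel\cap\Sc^\rel_{\leq\nu}$. Their images
$I_j$ form a basis of $\Sc_{\leq\nu}$ by Lemma \ref{lem cl}. These images are
part of a basis of $\Lambda$, so they generate $\Lambda\cap\Sc_{\leq\nu}$. All
the statements follow.
\end{proof}

\begin{cor}\label{cor N}
Replace $\Om$ by $N\Om$ in equation \eqref{rqde}, where $N\in\C$, and keep the
lattice $\Lambda^\rel$. Statements {\rm(i)} and {\rm(ii)} hold for all
$\varphi$ and $\nu$ if and only if $N\in1+2^{k+1}\Z$.
\end{cor}

\begin{proof}
By the proof of Theorem \ref{thm gth}, the decaying lift of $I_j$ now
corresponds to the vector $v_j+(-1)^j(N-1)\,2^{-k-1}(2\pi\ii)^k\dl$. This vector
lies in $\Lambda^\rel$ exactly when $N\in1+2^{k+1}\Z$. That condition is
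necessary by (ii), and it is sufficient by the proof of Theorem \ref{thm main}.
\end{proof}

\subsection{Stokes bases for the projective space}
Let $X=P^{n-1}$ and $L=\R P^{n-1}$, where $n=2k$. Then $r=n$ and $q=s^n$. Call
a direction \emph{singular} if two of the numbers $0,\nu_1,\dots,\nu_n$
coincide on it. Consider a sector
\[
|\varphi-\varphi_0|<\pi/2+\epsilon
\]
such that no singular direction lies within distance $\epsilon$ of
$\varphi_0\pm\pi/2$.

By \cite{Gu}, see also \cite{GGI,TV}, the lattice $\Lambda$ has a basis
$Y_1,\dots,Y_n$ such that throughout the sector the components of $Y_j$ are
asymptotic to $\exp(-ne^{-2\pi\ii j/n}s)$ times constant multiples of powers of
$s$. This is the Stokes basis of \eqref{qde}, and it comes from an exceptional
basis of K-theory.

\begin{cor}\label{cor bases}
Every $Y_j$ has a unique lift $Y_j^\rel\in\Sc^\rel$ that has growth rate
$\nu_j$ along each ray of the sector. The solutions
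\[
Y_1^\rel,\ \dots,\ Y_n^\rel,\ (2\pi\ii)^k\dl
\]
form a basis of $\Lambda^\rel$. In particular, the transition matrices between
these bases for different sectors, the Stokes matrices of \eqref{rqde}, are
integral.
\end{cor}

\begin{proof}
The function $\nu_j(\varphi)$ has exactly one zero in the sector. Hence the
directions in the sector with $\nu_j<0$ form a nonempty interval. Choose one of
them. By Theorem \ref{thm main}, the solution $Y_j$ has a lift
$Y_j^\rel=Y_j+c\,\dl\in\Lambda^\rel$ that decays in this direction, and no other
lift decays there.

The integral $c=\ii^k\int_q^\infty\Om'(Y_j)\,dq/q$ does not change when the ray
is rotated within the interval. So $Y_j^\rel$ has growth rate $\nu_j$ on the
whole interval. In a direction with $\nu_j\geq0$ every lift has growth rate
$\nu_j$. Finally, the $Y_j$ form a basis of $\Lambda$, and the kernel of
$\Lambda^\rel\to\Lambda$ is generated by $(2\pi\ii)^k\dl$.
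\end{proof}

In \cite[Section 7]{TV} an element of a Stokes basis is written as a
combination of line bundles in two ways, which correspond to a path on a
regular polygon and to the reflected path. The two expressions are equal in
K-theory. By \eqref{reln}, in the non-equivariant limit the same two
combinations of the solutions $v_j$ differ by $\pm2^{k-1}(2\pi\ii)^k\dl$. The
multiplier $2^{k-1}$ is the dimension of a half-spin representation of
$\mathrm{Spin}(2k)$.

\subsection{A conjecture}
The construction of Section \ref{sec rg} needs neither a real structure nor a
torus action. This suggests the following statement, which we do not prove.

\begin{conj}\label{conj}
Let $X$ be a Fano manifold of odd dimension. Let $L\subset X$ be a rationally
null-homologous spin Lagrangian submanifold for which the relative quantum
product of \cite{ST} is defined, and suppose that $c_1(X)*\dl=0$. Then, for a
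suitable convention on the orientation of disks, the Stokes filtrations of the
relative quantum differential equation satisfy statements {\rm(i)} and
{\rm(ii)} of Theorem \ref{thm main} with respect to the relative lattice
defined by \eqref{rg} for $M=X$ and $\Tc=TX$.
\end{conj}

\end{document}
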